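\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Plane-wave and multifractal band-edge states of a one-dimensional tight-binding model with non-random long-range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a ring of $N$ sites with hopping $J/|x-y|^{\mu}$, $1<\mu<3/2$, and box disorder of width $\Delta$. A level-spacing argument by de Moura \emph{et al.} predicts about $N^{\gamma}$ extended states at the band edge, with $\gamma=(3/2-\mu)/(2-\mu)$. We prove that rare fluctuations of the potential modify this picture when $\Delta\sim(\ln N)^{1-\mu}$. The control parameter is $\theta=I(2J/\Delta)^{1/(\mu-1)}/\ln N$, where $I$ solves a variational problem. For every $\theta>1/2$, the number of eigenstates close to a plane wave is $N^{\gamma+o(1)}$. The band-edge plane-wave states have the exact multifractal exponents $\tau_q=\min\{q-1,\,q(2\theta-1)\}$. Their participation number is proportional to $N$ for $\theta>3/4$, but is only $N^{4\theta-2+o(1)}$ for $1/2<\theta<3/4$. They therefore cease to be extended at a sharp critical disorder, while their overlap with the plane wave still tends to one.
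\end{abstract}

\maketitle

\section{Introduction}

Uncorrelated diagonal disorder localizes all states of a chain with short-range hopping.\cite{Anderson,Abrahams} Non-random hopping $J/|x-y|^\mu$ with $1<\mu<3/2$ was proposed as an exception.\cite{Rodriguez00,Rodriguez03,Malyshev} At one edge of the clean band the level spacing then decreases with the size $N$ more slowly than the matrix elements of the disorder, which suggests that extended states survive there.

De Moura, Malyshev, Lyra, Malyshev, and Dom\'{\i}nguez-Adame\cite{Moura} turned this comparison into an estimate of the number of extended states,
\begin{equation}
k_m\propto N^{\gamma},\qquad \gamma=\frac{3/2-\mu}{2-\mu}. \label{km}
\end{equation}
They supported it by finite-size scaling of the participation number, and computed a critical disorder $\Delta_c(\mu)$, taken to be independent of $N$.

Later work established the power-law form of the bulk states\cite{Deng,Nosov} and examined the edge state in momentum space.\cite{Bahovadinov} It also drew attention to rare fluctuations of the potential.\cite{Lifshitz,Syzranov} For Gaussian disorder, Tikhonov, Ioselevich, and Feigel'man\cite{Tikhonov} found that such fluctuations place localized levels among the extended ones and dominate the scattering at the edge. Temkin and Ioselevich\cite{Temkin} described how one fluctuation hybridizes with the clean band. These two papers are the closest to ours, and they rely on optimal-fluctuation theory and numerics. Hybridization of an extended state with localized levels was analyzed rigorously on the complete graph by Aizenman, Shamis, and Warzel.\cite{ASW}

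For the present chain, localization has been proved at large disorder.\cite{AM} At arbitrary disorder it was proved for $\mu>8$ by Jak\v{s}i\'c and Molchanov,\cite{JM} and recently for $\mu>3/2$ by Jiang and Shi.\cite{JS} We know of no published proof of Eq.~(\ref{km}), and of no determination of the participation number of the edge states in the presence of all the rare fluctuations of a sample.

In this paper we address both questions for disorder of order $(\ln N)^{1-\mu}$, the scale on which rare fluctuations first matter. We prove that $\gamma$ is the exact exponent of the number of states close to plane waves. We also obtain the multifractal spectrum of the band-edge states. It reveals a transition that the level-spacing argument misses, followed by a phase in which their fractal dimension takes every value between one and zero.

Section~\ref{model} defines the model and states the results. In Sec.~\ref{background} we remove the rare regions and control what remains. Section~\ref{phase} restores them and derives the phase diagram. The states are counted in Sec.~\ref{count}, and Sec.~\ref{summary} concludes.

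\section{Model and qualitative reasoning}
\label{model}

On a ring of $N$ sites let
\begin{equation}
\mathcal H=\sum_x\varepsilon_x|x\ra\la x|+\sum_{x\ne y}J_{xy}|x\ra\la y|,\qquad
J_{xy}=J\sum_{j\in\mathbb Z}|x-y+jN|^{-\mu},
\end{equation}
with $J>0$ and independent $\varepsilon_x$, uniform in $[-\Delta/2,\Delta/2]$. From now on $|x|$ is the distance on the ring and $\la x\ra=1+|x|$. We set
\[
J=1,\qquad \alpha=\mu-1\in(0,\tfrac12),\qquad \lambda=\Delta/2,\qquad \ell=\lambda^{-1/\alpha}.
\]
Up to a constant, $-\mathcal H$ equals $h=L+V$, where $V_x=-\varepsilon_x$ and $(Lf)_x=\sum_yJ_{xy}(f_x-f_y)$. The upper edge of $\mathcal H$ is thus the lower edge of $h$.

The plane waves $e_p(x)=N^{-1/2}e^{iKx}$, $K=2\pi p/N$, are eigenvectors of $L$ with energies $\omega_p=2\sum_{z\ge1}z^{-\mu}(1-\cos Kz)$. The $K$-derivative of this sum is $O(|K|^{\alpha-1})$, and is asymptotic to a positive multiple of $K^{\alpha-1}$ as $K\downarrow0$. With $s_p=N^{-\alpha}\la p\ra^{\alpha-1}$ we therefore have
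\begin{equation}
|\omega_{p+1}-\omega_p|\le Cs_p\quad\text{for all }p,\qquad
\omega_{p+1}-\omega_p\ge cs_p\quad\text{for }0\le p\le cN. \label{spacing}
\end{equation}
Equating $s_p$ with the typical matrix element $\lambda N^{-1/2}$ gives Eq.~(\ref{km}).

This comparison ignores rare regions. A well of depth $\lambda$ binds a level once its width is of order $\ell$. To measure its cost, let $\Lambda(t)=\ln(\sinh t/t)$ and $\Lambda^*(v)=\sup_t[tv-\Lambda(t)]$. Let $\cL f(x)=\int[f(x)-f(y)]|x-y|^{-\mu}dy$ on the line. Its inverse $G$ has a kernel proportional to $|x-y|^{\alpha-1}$. For a well $v\ge0$ define
\begin{equation}
\beta(v)=\sup_{f\in C_c^\infty}\frac{\int vf^2}{\la f,\cL f\ra}=\|v^{1/2}Gv^{1/2}\|,\qquad
I=\inf_{v}\frac{\int\Lambda^*(v)}{\beta(v)^{1/\alpha}}, \label{I}
\end{equation}
the infimum being over nonzero $v$ with $\int\Lambda^*(v)<\infty$. The well binds a level when $\beta(v)>1$. The quotient defining $I$ is invariant under dilations, so $I$ is the least cost of such a well. Splitting the kernel of $G$ at an optimal radius gives
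\begin{equation}
\|Gv\|_\infty\le C\|v\|_\infty^{1-2\alpha}\|v\|_2^{2\alpha}. \label{kato}
\end{equation}
Since $\beta(v)\le\|Gv\|_\infty$ and $\Lambda^*(v)\ge3v^2/2$, we have $0<I<\infty$. We let $N\to\infty$ with
\begin{equation}
\frac{I\ell}{\ln N}\to\theta,\qquad\text{that is,}\qquad
\Delta\simeq2J\Big(\frac{I}{\theta\ln N}\Big)^{\mu-1}. \label{theta}
\end{equation}

The following picture motivates the results. For $\theta<1$ the ring contains about $Ne^{-I\ell}\approx N^{1-\theta}$ wells with a level near the edge. The level closest to a given plane wave is detuned by $N^{\theta-1}$ and coupled to it by $N^{-1/2}$. The wave thus acquires a peak of height $N^{1/2-\theta}$. The peak has negligible weight if $\theta>1/2$, but it dominates $\sum_x|\psi_x|^4$ if $\theta<3/4$.

To state this precisely, fix a real orthonormal eigenbasis of $\mathcal H$. Let $W_k(\psi)$ be the squared norm of the projection of $\psi$ on the span of $e_k$ and $e_{-k}$. Below, ``w.h.p.'' means with probability tending to one, and random $o(1)$ terms vanish in probability.

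\begin{theorem}\label{T1}
Assume Eq.~(\ref{theta}) with $1/2<\theta<\infty$. Let $0<\epsilon<\gamma$, and let $k=k(N)$ be any integers with $0\le k\le N^{\gamma-\epsilon}$. W.h.p.\ there are two eigenstates (one if $k=0$) with $W_k=1-o(1)$. For each fixed $q\ge1$ they satisfy
\begin{equation}
\sum_x|\psi_x|^{2q}=N^{-\tau_q+o(1)},\qquad \tau_q=\min\{q-1,\;q(2\theta-1)\}. \label{tau}
\end{equation}
If $\theta>1-1/(2q)$, the sum is w.h.p.\ at most $CN^{1-q}$.
\end{theorem}

The weights $W_k$ add up to two (one if $k=0$), so all other eigenstates have $W_k=o(1)$. We label states by $k$ and not by their rank, because the wells contribute levels of their own.

\begin{theorem}\label{T2}
Let $\mathcal N_\eta$ be the number of eigenstates in the whole spectrum with $\max_kW_k\ge1-\eta$. Assume Eq.~(\ref{theta}) with $1/2<\theta<\infty$. For every $\epsilon>0$ and all sufficiently small $\eta>0$, w.h.p.
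\begin{equation}
N^{\gamma-\epsilon}\le\mathcal N_\eta\le N^{\gamma+\epsilon}.
\end{equation}
The upper bound holds whenever $\Delta\ge N^{-o(1)}$, in particular at fixed $\Delta$.
\end{theorem}

For the participation number $P=(\sum_x\psi_x^4)^{-1}$, Theorem~\ref{T1} gives
\begin{equation}
P\ge cN\quad(\theta>\tfrac34),\qquad P=N^{4\theta-2+o(1)}\quad(\tfrac12<\theta<\tfrac34).
\end{equation}
By Markov's inequality this holds simultaneously for all but a vanishing fraction of the indices $k\le N^{\gamma-\epsilon}$. These states therefore stop being extended at
\begin{equation}
\Delta_c(N)=2J\Big(\frac{4I}{3\ln N}\Big)^{\mu-1}. \label{Dc}
\end{equation}

In the proofs $c$ and $C$ are positive constants independent of $N$ and $k$. Note that $\ell\asymp\ln N$, so powers of $\ell$ and $\lambda$ are $N^{o(1)}$.

\section{Rare regions and the regular background}
\label{background}

\subsection{Green's function}

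For a potential with $|U_x|\le\lambda$, let $E_U$ be the lowest eigenvalue of $L+U$. Its eigenvector $\phi^U$ is unique and positive, and we normalize its spatial mean to one. Let $\cG_M$ be the set of $U$ with $M^{-1}\le\phi^U\le M$.

For an integer $1\le n\le N/2$ put $\kappa=n/N$ and $m=\kappa^\alpha/2$. Define $Y$ by $Ye_p=\hat Y_pe_p$, with $\hat Y_p=m(1-|p|/n)_+$. Its matrix is a multiple of the Fej\'er kernel, so its rows sum to $m$, and for $x\ne y$
\[
0\le Y_{xy}\le m\kappa\min\{1,(\kappa|x-y|)^{-2}\}\le J_{xy}/2.
\]
Thus $Y$ lifts the lowest modes without changing the sign of any hopping term.

\begin{lemma}\label{green}
If $U\in\cG_M$ and $|E-E_U|\le m/(2M^2)$, then $R=(L+U+Y-E)^{-1}$ is positive definite, and
\begin{equation}
0\le R_{xy}\le C\min\{\la x-y\ra^{\alpha-1},\,m^{-2}\la x-y\ra^{-\mu}\},\qquad
c/m\le(R1)_x\le C/m. \label{R}
\end{equation}
The constants depend only on $\mu$ and $M$.
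\end{lemma}

\emph{Proof.} With $\phi=\phi^U$,
\[
\phi_x[R^{-1}(\phi f)]_x=\sum_ya_{xy}(f_x-f_y)+\varkappa_xf_x,
\]
where $a_{xy}=\phi_x\phi_y(J_{xy}-Y_{xy})\asymp J_{xy}$ and $\varkappa_x=\phi_x[(Y\phi)_x+(E_U-E)\phi_x]\asymp m$. This proves positivity. It also shows that $\tilde R_{xy}=R_{xy}/(\phi_x\phi_y)$ is the Green's function of a random walk killed at rate $\varkappa$. The identity $\tilde R\varkappa=1$ gives the bounds on $R1$.

Lift the walk to $\mathbb Z$, with conductances $|x-y|^{-\mu}a_{xy}/J_{xy}$ (and $|x-y|^{-\mu}$ between copies of one site). Bass and Levin\cite{BL} proved that a chain on $\mathbb Z$ with symmetric conductances comparable to $|z|^{-1-\alpha}$, $0<\alpha<2$, has $j$-step transition probabilities at most $C\min\{j^{-1/\alpha},j|z|^{-1-\alpha}\}$. Here $z$ is the displacement, and $C$ depends only on $\alpha$ and the comparison constant. Summing against the survival factor $(1-cm)^j$ gives the pointwise bound on $\mathbb Z$. The periodic images add at most $Cm^{-2}N^{-\mu}$, which obeys the same bound because $m\ge N^{-\alpha}/2$. $\square$

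In particular, $R$ has norm at most $C/m$ for both $\|\cdot\|_2$ and $\|\cdot\|_\infty$. Since $\alpha<1/2$, its columns have bounded Euclidean norm.

For $U,U'\in\cG_M$, with ground states $\phi$ and $\phi'$, we also obtain
\begin{equation}
|E_U-E_{U'}|\le\frac CN\|U-U'\|_1,\qquad
|\phi_x-\phi'_x|\le C\sum_y\la x-y\ra^{\alpha-1}|U_y-U'_y|. \label{sens}
\end{equation}
The first bound follows from $(E_U-E_{U'})\la\phi,\phi'\ra=\la\phi,(U-U')\phi'\ra$. For the second take $n=1$ and $E=E_U$. Then $Y(\phi-\phi')=0$, so $\phi-\phi'=R(U'-U+E_U-E_{U'})\phi'$.

\subsection{Removing the rare regions}

Fix a small $\delta>0$, to be sent to zero at the end. Put $\theta_1=(1-\delta)^{2/\alpha}\theta>1/2$ and $\theta_2=(1+\delta)\theta$. Let $A$ be a large constant, depending on $\delta$.

\emph{Bad windows.} Let $b=\lfloor\ell^{1/2}\rfloor$. For an interval $B$ made of consecutive blocks of $b$ sites, let
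\[
S_B(U)=b\sum_{\rm blocks}\Lambda^*\big((1-\delta)\bar U/\lambda\big),
\]
where $\bar U$ is the block mean. Chernoff's bound gives $\mathbb P[b\Lambda^*(\bar V/\lambda)>t]\le2e^{-t}$. By convexity, $\Lambda^*((1-\delta)v)\le(1-\delta)\Lambda^*(v)$. Hence
\begin{equation}
\mathbb P[S_B(V)>t]\le(2/\delta)^{|B|/b}e^{-t}. \label{chernoff}
\end{equation}
This remains true if $V$ is set to zero on any fixed set. A \emph{window} is any interval of $\lceil A\ell/b\rceil$ blocks. It is \emph{bad} if $S_B>(1-\delta)^{2/\alpha}I\ell$, which has probability at most $N^{-\theta_1+o(1)}$. Changing one site changes $S_B$ by $O(1)$.

\emph{Planted cells.} To prove later that some wells are resonant, we single out a few in advance. (Auxiliary random marks are used for a different purpose in Ref.~\onlinecite{JS}.) Partition the ring into \emph{cells} whose lengths lie between one and two window lengths. Let $\nu_0$ be the law of $V$ on a cell.

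By Eq.~(\ref{I}), dilation, truncation and smoothing, there are smooth $0\le v<1$ and $f$, supported in $(0,A)$, with $\int vf^2>\la f,\cL f\ra$ and $\int\Lambda^*(v)<(1+\delta)I$. Tilt each site exponentially so that the $y$th site of the cell has mean $-\lambda v(y/\ell)$, and call the resulting product law $\nu_1$. By the law of large numbers, with $\nu_1$-probability at least $1/2$,
\begin{equation}
d\nu_1/d\nu_0\le e^{(1+\delta)I\ell},\qquad
\la f_\ell,(L+V)f_\ell\ra\le-c\lambda\|f_\ell\|_2^2, \label{well}
\end{equation}
where $f_\ell(y)=f(y/\ell)$.

Draw $V'$ from $\nu_1$ conditioned on Eq.~(\ref{well}), and $V''$ independently from $\nu_0$. Join them by the path that changes the coordinates linearly, one at a time, each in unit time. Let $\nu$ be the law of this path at a uniformly random time. A convex combination of two independent uniform variables has at most twice the uniform density. Hence:
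\begin{itemize}
\item $\rho\nu\le\nu_0$, where $\rho=\frac14e^{-(1+\delta)I\ell}=N^{-\theta_2+o(1)}$;
\item $\nu$ is at most twice a mixture of product laws with single-site densities at most $C/\lambda$.
\end{itemize}
By the first property we may generate $V$ as follows. Each cell is independently \emph{planted} with probability $\rho$. It then has law $\nu$, and otherwise it has law $(\nu_0-\rho\nu)/(1-\rho)$. The law of $V$ is unchanged.

\emph{Defects.} Let $\tilde V$ be $V$ with the planted cells set to zero. From now on ``bad'' refers to $\tilde V$. A \emph{seed} is a planted cell or a bad window. Let $Z$ be the union of all planted cells and all cells meeting a bad window. Its connected components are the \emph{defects}. The \emph{background} $V^0$ equals $V$ off $Z$ and zero on $Z$. The following hold w.h.p.
\begin{enumerate}
\item[(a)] Each defect is one planted cell or at most three unplanted cells. Different defects are at distance at least $N^c$.
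\item[(b)] $|Z|\le N^{1/2}$, and $\sum_{y\in Z}(r+|x-y|)^{\alpha-1}\le C\ell r^{\alpha-1}+N^{-c}$ for all $x$ and all $r\ge1$.
\item[(c)] $S_B(V)\le3\ln N$ for every interval $B$ of $\lceil\ell^{3/4}\rceil$ blocks.
\end{enumerate}
Indeed, two given seeds, other than overlapping windows, occur together with probability at most $N^{-2\theta_1+o(1)}$. A union bound gives (a) for $c<2\theta_1-1$.

Whether a cell belongs to $Z$ depends only on that cell and its two neighbors. Split the cells into a bounded number of independent families. Chernoff's bound then shows that every interval of length $r'$ meets at most $N^{o(1)}(1+r'N^{-\theta_1})$ defects. In (b) the nearest defect gives the first term. A dyadic sum over $r'\ge N^c/2$ bounds the others by $N^{o(1)}(N^{c(\alpha-1)}+N^{\alpha-\theta_1})$. Finally, (c) follows from Eq.~(\ref{chernoff}).

\begin{lemma}\label{conc}
Let $F$ be a real function on $\cG_M$ with $|F(U)-F(U')|\le\sum_yg_y|U_y-U'_y|$, and let $0\le t\le1$. There is a number $c_{F,t}$, the same for all translates of $F$, such that with probability at least $1-N^{-10}$
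\[
|F(tV^0)-c_{F,t}|\le C\lambda\|g\|_2\sqrt{\ln N}+\lambda\sum_{y\in Z}g_y\qquad\text{whenever }tV^0\in\cG_M.
\]
\end{lemma}

\emph{Proof.} The function $\tilde F(U)=\inf_{U'\in\cG_M}[F(U')+\sum_yg_y|U_y-U'_y|]$ extends $F$ with the same Lipschitz bound. The construction commutes with translations. Put $c_{F,t}=\mathbb E\tilde F(tV)$. McDiarmid's inequality\cite{McD} bounds the probability of a deviation $u$ by $2\exp[-u^2/(2\lambda^2\|g\|_2^2)]$. Replacing $V$ by $V^0$ costs the last term. $\square$

\subsection{Ground state of the background}

Write $E_0$ and $\phi$ for the ground-state energy and ground state of $L+V^0$.

\begin{lemma}\label{ground}
There is a constant $M$ such that w.h.p.\ $V^0\in\cG_M$, $E_0=o(\lambda)$, and $\|\phi-1\|_2=o(\sqrt N)$.
\end{lemma}

\emph{Proof.} We shall take $M=3M_0$, where $M_0$ is found below and does not depend on $M$. Apply Lemma~\ref{conc} on $\cG_{2M}$ to the mean of $\phi^U$ over $[x-r,x+r]$. By Eq.~(\ref{sens}) we may take $g_y=C(r+|x-y|)^{\alpha-1}$. Since $\tilde F(tV)$ has Lipschitz constant at most $CN^\alpha$ in $t$, a grid of mesh $1/N$ covers all $t$. These local means average to one over $x$. Using (b), we find w.h.p., for all $x$, all $\ell\le r\le N/3$, and all $U=tV^0\in\cG_{2M}$,
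\begin{equation}
\Big|\frac1{2r+1}\sum_{|y-x|\le r}\phi^U_y-1\Big|\le C(r/\ell)^{\alpha-1/2}+N^{-c}. \label{means}
\end{equation}

\emph{Step 1: a continuum limit.} Take any sequence of realizations obeying (a)--(c) and Eq.~(\ref{means}), any $U=tV^0\in\cG_{2M}$, and any origins $x_N$. Extend all functions periodically and measure lengths from $x_N$ in units of $\ell$. For a fixed smooth cutoff $\chi$ on this scale,
\[
\la\chi\phi^U,(L+U-E_U)\chi\phi^U\ra=\tfrac12\sum_{x,y}J_{xy}\phi^U_x\phi^U_y(\chi_x-\chi_y)^2\le C\ell^{1-\alpha}.
\]
Since $|U-E_U|\le2\lambda$, also $\la\chi\phi^U,L\chi\phi^U\ra\le C\ell^{1-\alpha}$. So $\chi\phi^U$ differs from its moving average over $a\ell$ sites by at most $Ca^\alpha\ell$ in squared norm. These averages are equicontinuous, which gives compactness.

Along a subsequence, $\phi^U\to\Phi$ in $L^2_{\rm loc}$, $-U/\lambda\to w$ weakly, and $E_U/\lambda\to e$. In the sense of distributions, $\cL\Phi=(e+w)\Phi$. Also $1/(2M)\le\Phi\le2M$ and $|w|\le1$.

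By (a), $w$ is $t$ times the weak limit of $-V/\lambda$, set to zero on at most one interval. Convex functionals are weakly lower semicontinuous, so (c) gives $\|w\|_2^2\le16I$. Test the equation against a nonnegative bump of unit height and width $a\to\infty$. The terms $\cL\Phi$ and $w\Phi$ give $O(a^{1-\alpha})$ and $O(a^{1/2})$, whereas $e\Phi$ gives $e$ times a quantity of order $a$. Hence $e=0$.

The function $G(w\Phi)$ is continuous and vanishes at infinity. The difference $\Phi-G(w\Phi)$ is bounded and annihilated by $\cL$, hence constant. Equation~(\ref{means}) fixes the constant:
\begin{equation}
\Phi=1+G(w\Phi). \label{gauge}
\end{equation}

\emph{Step 2: the limit binds no level.} Put $v=|w|$. Every window either lies in $Z$ or is not bad. Thus $\int_B\Lambda^*((1-\delta)v)\le(1-\delta)^{2/\alpha}I$ for every interval $B$ of length $A$. Equation~(\ref{I}) gives $\beta(v1_B)\le1-\delta$.

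The kernel $G(z)(1-|z|/A)_+$ is the average of the block-diagonal parts of $G$ over all partitions of the line into intervals of length $A$. The rest of the kernel has $L^2$ norm at most $CA^{\alpha-1/2}$. By Schur's test,
\[
\beta(v)\le1-\delta+CA^{\alpha-1/2}\|v\|_2\le\beta_0:=1-\delta/2,
\]
where the last inequality fixes our choice of $A$.

\emph{Step 3: bounds on $\Phi$ independent of $M$.} Write $v=v_1+v_2$ with $v_1=v1_{\{v\le a\}}$. By Eq.~(\ref{kato}) we can fix $a$ so that $\|Gv_1\|_\infty\le1/2$. Then $\|v_2\|_1\le16I/a$. With $G'=\sum_{j\ge0}(Gv_1)^jG$, Eq.~(\ref{gauge}) gives
\[
\Phi\le2+G'(v_2\Phi).
\]
The operators $X_i=G^{1/2}v_iG^{1/2}$ satisfy $X_2\le\beta_0-X_1\le\beta_0(1-X_1)$. Therefore $\|v_2^{1/2}G'v_2^{1/2}\|\le\beta_0$, and $\|v_2^{1/2}\Phi\|_2\le2\|v_2\|_1^{1/2}/(1-\beta_0)$. Equation~(\ref{kato}) now yields $\|\Phi\|_\infty\le2+C\|\Phi\|_\infty^{1-2\alpha}$, which bounds $\Phi$ above.

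For a lower bound, let $\xi_t$ be the stable process generated by $-\cL$. The Feynman--Kac formula reads $\Phi(x)=\mathbb E_x[\Phi(\xi_t)\exp\int_0^tw(\xi_{t'})dt']$. Jensen's inequality and $t\to\infty$ give $\ln\Phi\ge-\|Gv\|_\infty$. Thus $M_0^{-1}\le\Phi\le M_0$, with $M_0\ge1$ depending only on $\mu$ and $\delta$.

\emph{Step 4: return to the lattice.} At a maximum or minimum $x$ of $\phi^U$, the terms of $(L\phi^U)_x$ have one sign, and $|(L\phi^U)_x|\le2\lambda\phi^U_x$. Keep only jumps $|z|>\ell$ of the periodic extension. Their total rate is $(2/\alpha+o(1))\lambda\ge4\lambda$. Let $\bar\phi$ be the average of $\phi^U_{x+z}$ over these jumps, with weights $|z|^{-\mu}$. Then $\phi^U_x\le2\bar\phi$ at a maximum and $\phi^U_x\ge2\bar\phi/3$ at a minimum.

Choose $x_N$ at these points. Steps 1--3 show that, for large $N$, $tV^0\in\cG_{2M}$ forces $\phi^{tV^0}$ to lie strictly between $1/M$ and $M$. The ground state is continuous in $t$ and equals one at $t=0$. Hence $V^0\in\cG_M$. The identity $e=0$ gives $E_0=o(\lambda)$.

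Finally take $F=\phi^U_x$, with $g_y=C\la x-y\ra^{\alpha-1}$. The variable $\tilde F(V)$ has variance at most $C\lambda^2$. The mean over $x$ of $\sum_{y\in Z}g_y$ is at most $C|Z|N^{\alpha-1}=o(1)$. So $N^{-1}\sum_x|\phi_x-c_{F,1}|=o(1)$. Since $\phi$ is bounded and has mean one, the last assertion follows. $\square$

\section{Phase diagram of the band-edge states}
\label{phase}

We now prove Theorem~\ref{T1}. Choose
\[
n=\lfloor N^{\gamma-\epsilon/2}\rfloor,\qquad s=s_n,\qquad \sigma=N^{-1/2}\ln N.
\]
Then $m\asymp ns$ and $\sigma/s\le N^{-\epsilon/4}$. Let $R^0(E)=(L+V^0+Y-E)^{-1}$ for $|E-E_0|\le m/(2M^2)$. Hats denote matrix elements in the plane-wave basis.

\subsection{Levels of the background}

Regard $\hat R_{pp'}$, at fixed $E-E_U$, as a function of $U\in\cG_M$. We have $\|Re_p\|_\infty\le C/(m\sqrt N)$. By the resolvent identity and Eq.~(\ref{sens}), its real and imaginary parts satisfy Lemma~\ref{conc} with $g_y=C/(Nm^2)$. They therefore change by $o(\sigma/m^2)$ under any translation of $V^0$. But a translation by $j$ multiplies $\hat R_{pp'}$ by $e^{\pm2\pi i(p-p')j/N}$. Averaging over $j$, we obtain w.h.p.
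\begin{equation}
|\hat R^0_{pp'}|\le\sigma/m^2\qquad(p\ne p'). \label{off}
\end{equation}
An energy grid of mesh $1/N$ makes this uniform in $E$.

The diagonal elements $r_p=\hat R^0_{pp}=r_{-p}$ satisfy $r_p\asymp1/m$ for $|p|\le n$. The upper bound is in Lemma~\ref{green}. For the lower bound take $f=\phi e_p$. Then $\la f,e_p\ra=1$ and $\la f,(L+V^0-E_0)f\ra\le M^2\omega_p$, so $1/r_p\le\la f,(R^0)^{-1}f\ra\le Cm$.

Define $d_p(E)=1/r_p-\hat Y_p$, which plays the role of a renormalized $\omega_p-E$. Since $\partial_Er_p=\|R^0e_p\|_2^2$, we have $-C\le\partial_Ed_p\le-1$.

Multiplication by $e^{2\pi ix/N}$ commutes with $V^0$ and shifts $p$ by one. With $\Omega_p=\omega_p+\hat Y_p$, the resolvent identity gives
\[
r_p-r_{p+1}=\sum_{p'}\hat R^0_{p+1,p'+1}\,(\Omega_{p'+1}-\Omega_{p'})\,\hat R^0_{p'p}.
\]
The terms with $p'\ne p$ and $|p'|\le n\ln N$ contribute at most $C\sigma^2m^{-3}\ln N$, by Eq.~(\ref{off}). Those with $|p'|>n\ln N$ contribute at most $Cs(\ln N)^{\alpha-1}\|R^0\|^2$, by Eq.~(\ref{spacing}) and Schwarz's inequality. Both are $o(s/m^2)$. Dividing by $r_pr_{p+1}$ gives
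\begin{equation}
d_{p+1}-d_p=\omega_{p+1}-\omega_p+o(s)\ge cs\qquad(0\le p<n). \label{inc}
\end{equation}

Let $\cM^0(E)=\hat Y^{-1}-\hat R^0(E)$ on the modes $|p|<n$. An eigenvector of $L+V^0$ obeys $\psi=R^0Y\psi$, so $\psi\mapsto Y\psi$ is a bijection from the eigenspace at $E$ to the kernel of $\cM^0(E)$. The diagonal entries $\mathcal D_p=d_pr_p/\hat Y_p$ have the sign of $d_p$, and $|\mathcal D_p|\ge c|d_p|/m^2$.

The matrix $\cM^0(E_0)$ is singular. The row of the largest component of a null vector shows that some $|d_p(E_0)|\le Cn\sigma=o(m)$. Also $d_0(E_0)\ge0$, because $Y\le R^0(E_0)^{-1}$. Equation~(\ref{inc}) and $\omega_k=o(m)$ give $0\le d_k(E_0)=o(m)$. Hence $d_k$ has a unique zero $E_k=E_0+o(m)$, which is a function of $V^0$ alone. We work in the energy interval
\begin{equation}
|E-E_k|\le\sigma\ln N. \label{window}
\end{equation}
There $d_k=o(s)$. For $|p|\ne k$, therefore, $d_p$ has the sign of $|p|-k$ and modulus at least $cs\big||p|-k\big|$.

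\subsection{Scattering by the defects}

For a defect $D$, let $\Gamma_D$ be the restriction of $R^0$ to $D$. Its inverse is a Schur complement of $(R^0)^{-1}$, so $\|\Gamma_D^{-1}\|\le C$. At $E=E_k$ define
\[
t_D=1+\|(\Gamma_D^{-1}+V_D)^{-1}\|,\qquad T=\sum_Dt_D,\qquad
X^2=\sum_{D\ne D'}t_Dt_{D'}\,{\rm dist}(D,D')^{2\alpha-2}.
\]
We claim that w.h.p.
\begin{equation}
T\le N^{1-\theta_1+\delta},\qquad X\le N^{1/2-\theta_1+\delta}. \label{TX}
\end{equation}

Fix a union $D$ of at most three consecutive cells, and a real symmetric matrix $Q$. If $\|(Q+V_D)^{-1}\|>t$, then $1\le\sum_{x\in D}\la x|1_{[-1/t,1/t]}(Q+V_D)|x\ra$. By spectral averaging,\cite{Wegner} the Lebesgue integral of the $x$th term over $V_x$ is at most $2/t$. It follows that
\begin{equation}
\mathbb P[D\text{ contains a seed},\ \|(Q+V_D)^{-1}\|>t]\le N^{-\theta_1+o(1)}/t. \label{wegner}
\end{equation}
For a planted seed, use the product laws that dominate $\nu$. If no cell of $D$ is planted, use domination by $\nu_0$. A bad window still obeys its defining inequality up to $O(1)$ after $V_x$ is set to zero, and Eq.~(\ref{chernoff}) bounds this event independently of $V_x$.

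If $D$ is a defect, then $V^0$ is obtained by erasing $D$, the planted cells outside $D$, and the cells meeting bad windows disjoint from $D$. This prescription uses only data outside $D$. Conditional on those data, Eq.~(\ref{wegner}) applies with $Q=\Gamma_D^{-1}$. The same holds for two defects at once, and the data inside them are independent.

Thus w.h.p.\ no $t_D$ exceeds $N$. After truncation at $N$, each candidate $D$ contributes at most $N^{-\theta_1+o(1)}$ to the mean of $T$. Each pair contributes at most $N^{-2\theta_1+o(1)}{\rm dist}^{2\alpha-2}$ to the mean of $X^2$. Since $2\alpha-2<-1$, Markov's inequality proves Eq.~(\ref{TX}).

The entries of $\partial_ER^0=(R^0)^2$ are bounded, so $\|\partial_E\Gamma_D^{-1}\|\le C\ell$. For small $\delta$ we have $T\ell\sigma\ln N\to0$. Hence $\|(\Gamma_D^{-1}+V_D)^{-1}\|\le2t_D$ throughout the interval (\ref{window}).

Now let $(h+Y-E)\psi=g$ and $u=R^0g$. Then $\psi=u-R^0V1_Z\psi$, and on each defect
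\begin{equation}
(\Gamma_D^{-1}+V_D)\psi_D=\Gamma_D^{-1}\tilde u_D,\qquad
\tilde u_D=u_D-\sum_{D'\ne D}R^0_{DD'}V_{D'}\psi_{D'}. \label{local}
\end{equation}
Put $a_D=t_D^{-1/2}\|\psi_D\|_2$. Lemma~\ref{green} and Schwarz's inequality give
\[
\|a\|_2\le C(\ell T)^{1/2}\|u\|_\infty+C\ell X\|a\|_2.
\]
Since $\ell X\to0$, the last term can be absorbed. Taking $g=0$ shows that $R=(h+Y-E)^{-1}$ exists. For general $g$ we obtain
\begin{equation}
\|1_Z\psi\|_1\le C\ell T\|u\|_\infty,\qquad
\|\tilde u_D-u_D\|_2\le C\ell^{3/2}X(T/t_D)^{1/2}\|u\|_\infty. \label{scatter}
\end{equation}
Taking $g=e_{p'}$ yields $|\hat R_{pp'}-\hat R^0_{pp'}|\le C\ell T/(Nm^2)\le\sigma/m^2$. The defects therefore perturb the low modes no more than the background does. This is where $\theta>1/2$ is essential.

\subsection{The eigenstates}

Eigenvectors of $h$ correspond to null vectors of $\cM=\hat Y^{-1}-\hat R=\mathcal D+\Xi$, and $|\Xi_{pp'}|\le2\sigma/m^2$. At the two ends of the interval (\ref{window}), $d_k$ has opposite signs and $|d_k|\ge\sigma\ln N$. There
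\[
\big\||\mathcal D|^{-1/2}\,\Xi\,|\mathcal D|^{-1/2}\big\|\le\frac{2\sigma}{m^2}\sum_p\frac1{|\mathcal D_p|}\le\frac C{\ln N}+\frac{C\sigma\ln N}s\to0,
\]
so $\cM$ has as many negative eigenvalues as $\mathcal D$. Since $\partial_E\cM<0$, the interval contains exactly two eigenvalues of $h$, counted with multiplicity, or one if $k=0$.

Let $\psi$ be a corresponding real unit eigenvector and $g=Y\psi$, so that $\|g\|_2\le m$. The rows $|p|\ne k$ of $\cM\hat g=0$ give
\[
\sum_{|p|\ne k}|\hat g_p|\le C(\sigma/s)\ln N\,\|\hat g\|_1\le N^{-\epsilon/5}\|\hat g\|_1.
\]
Hence $\|\hat g\|_1\le2m$, and $u=R^0g$ obeys $\|u\|_\infty\le CN^{-1/2}$.

Let $g_0$ be the part of $g$ on the modes $\pm k$. It is a real standing wave of wave number $K=2\pi k/N$. By Eq.~(\ref{R}), $\sum_yR^0_{xy}\min\{1,K|x-y|\}\le Cm^{-1}(k/n)^\alpha$. Therefore
\begin{equation}
u_x=(R^01)_x\,g_0(x)+O(N^{-1/2-\alpha\epsilon/3}). \label{u}
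\end{equation}
The columns of $R^0$ have bounded norm, so Eq.~(\ref{scatter}) also gives
\begin{equation}
\|\psi-u\|_2\le C\|1_Z\psi\|_1\le N^{1/2-\theta_1+2\delta}. \label{rest}
\end{equation}
Next, $\phi-mR^01=R^0[Y(\phi-1)-(E-E_0)\phi]$. Lemma~\ref{ground} thus implies $\|mR^01-1\|_2=o(\sqrt N)$. Together with Eqs.~(\ref{u}) and (\ref{rest}), this proves $\|\psi-g_0/m\|_2=o(1)$. Hence $W_k(\psi)=1-o(1)$, and $g_0$ has amplitude of order $m/\sqrt N$.

H\"older's inequality and Eq.~(\ref{rest}) give, for $q\ge1$,
\begin{equation}
N^{1/(2q)-1/2}\le\|\psi\|_{2q}\le CN^{1/(2q)-1/2}+N^{1/2-\theta_1+2\delta}. \label{upper}
\end{equation}
This proves Theorem~\ref{T1} for $\theta\ge1-1/(2q)$. In the remaining case $\theta<1$, and we must show that the peak is present.

\subsection{Resonant defects}

Take $\delta$ so small that $t=N^{1-\theta_2-\delta}$ is a positive power of $N$. Condition on the set of planted cells and on $V$ outside them. This fixes $V^0$, $E_k$, and every $\Gamma_D$, while the planted potentials remain independent with law $\nu$. For a planted cell $D$, let $\zeta_D$ be the lowest eigenvalue of $\Gamma_D^{-1}+V_D$ at $E_k$. We show that it changes sign along the path defining $\nu$.

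At the end $V'$ we have $\zeta_D<0$. This follows from Eq.~(\ref{well}), because $\Gamma_D^{-1}\le(L+Y-E_k)_{DD}$ and both $m$ and $E_k$ are $o(\lambda)$.

At the end $V''$ we use the matrix Hoeffding inequality.\cite{Tropp} For independent centered Hermitian $d\times d$ matrices with $X_y^2\le A_y^2$, the largest eigenvalue of $\sum_yX_y$ reaches one with probability at most $d\exp(-1/(8\|\sum_yA_y^2\|))$. Take $X_y=-V''_y\Gamma_D^{1/2}|y\ra\la y|\Gamma_D^{1/2}$. Lemma~\ref{green} gives $\|\sum_yA_y^2\|\le C\lambda^2\|\Gamma_D\|\le C\lambda$. Hence $\zeta_D>0$ with probability at least $1/2$.

The path has duration at most $C\ell$, and $\zeta_D$ moves with speed at most $2\lambda$. Therefore
\begin{equation}
\mathbb P(|\zeta_D|\le1/t)\ge c/(\ell t). \label{res}
\end{equation}

Consider the cells whose first site has $Kx$ within $1/10$ of $\pi\mathbb Z$, and those for which it is within $1/10$ of $\pi/2+\pi\mathbb Z$. (For $k=0$ only the first group is needed.) Each group contains a positive fraction of all cells, and so w.h.p.\ $N^{1-\theta_2+o(1)}$ planted cells. By Eq.~(\ref{res}) and independence, each group w.h.p.\ contains a cell with $|\zeta_D|\le1/t$. Whatever the phase of $g_0$, we have $|g_0|\ge cm/\sqrt N$ on one of these two cells. Call that cell $D$, and let $x_D$ be its first site.

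Now evaluate $\Gamma_D$ at the eigenvalue $E$ of $\psi$. The lowest eigenvalue $\zeta$ of $Q=\Gamma_D^{-1}+V_D$ still satisfies $|\zeta|\le2/t$. The positive definite matrix $(R^0)^{-1}$ has off-diagonal entries at most $-J_{xy}/2$, so the inverses of its principal submatrices are entrywise nonnegative. The Schur complement formula then has two consequences.

First, $Q_{xy}\le-J_{xy}/2$ for $x\ne y$. The unit ground state $\varphi$ of $Q$ is therefore positive, and its eigenvalue equation gives $\min_x\varphi_x\ge c\ell^{-\mu-1/2}$.

Second, the vector $u_+=(mR^01)_D$ satisfies $\Gamma_D^{-1}u_+\ge0$ entrywise. Since $u_+\ge c$ and the entries of $\Gamma_D$ are bounded, $\|\Gamma_D^{-1}u_+\|_1\ge c$. Thus $\la\varphi,\Gamma_D^{-1}u_+\ra\ge c\ell^{-\mu-1/2}$.

Because $t_D\ge t$, Eq.~(\ref{TX}) gives $X(T/t_D)^{1/2}\le N^{1/2-\theta+O(\delta)}$. Equations~(\ref{scatter}) and (\ref{u}) then show that
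\[
\tilde u_D=m^{-1}g_0(x_D)\,u_++O(N^{-1/2-c}).
\]
Project Eq.~(\ref{local}) on $\varphi$:
\[
|\zeta|\,|\la\varphi,\psi_D\ra|=|\la\varphi,\Gamma_D^{-1}\tilde u_D\ra|\ge N^{-1/2-o(1)}.
\]
Hence $\|\psi\|_\infty\ge N^{1/2-\theta_2-\delta-o(1)}$. Combine this with Eq.~(\ref{upper}) and let $\delta\to0$. The states are identified by their weights $W_k$, independently of $\delta$, so Eq.~(\ref{tau}) follows. This proves Theorem~\ref{T1}. $\square$

\section{Mobility edge and number of plane-wave states}
\label{count}

The lower bound in Theorem~\ref{T2} follows from Theorem~\ref{T1}. For $\eta<1/2$, different $k$ give different states, and the expected fraction of exceptional $k\le N^{\gamma-\epsilon}$ tends to zero.

For the upper bound, assign to each eigenstate the mean spacing $s(\psi)=\sum_ps_p|\hat\psi_p|^2$. Fix $\delta>0$ and put $s_*=N^{-1/2-\delta}$. We show that few states have $s(\psi)>s_*$, and that almost none of the others is close to a plane wave.

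We have $s_p\le s_*/2$ for $|p|>n_*=CN^{\gamma+\delta/(1-\alpha)}$. By completeness of the eigenbasis,
\[
\sum_\psi\sum_{|p|\le n_*}s_p|\hat\psi_p|^2=\sum_{|p|\le n_*}s_p\le Cn_*s_*.
\]
So at most $Cn_*$ eigenstates have $s(\psi)>s_*$.

Let $n_0=\lceil1/\delta\rceil$. Discard the boundedly many $k$ for which $2k$ is within $2n_0$ of a multiple of $N$. Each accounts for at most four states. Every remaining state counted by $\mathcal N_\eta$ lies within $2\sqrt\eta$ of one of $O(N)$ fixed real unit standing waves $\chi$.

Write $V_x=\lambda\,{\rm erf}(\xi_x/\sqrt2)$, with independent standard Gaussians $\xi_x$. Choose a constant $B$ such that w.h.p.\ at most $N/(16n_0)$ sites have $|\xi_x|>B$. Let $\mathcal E_\chi$ be the event that this holds and that $h$ has a real unit eigenvector with $\|\psi-\chi\|_2\le2\sqrt\eta$ and $s(\psi)\le s_*$.

Let $\mathcal S$ be the $2n_0$-dimensional space of real trigonometric polynomials with frequencies $1,\dots,n_0$. Suppose that $\xi$ and $\xi'=\xi+f$ both belong to $\mathcal E_\chi$, with $f\in\mathcal S$. Denote their eigenpairs by $(E,\psi)$ and $(E',\psi')$, and put $z=\|f\|_\infty$. The two eigenvalue equations imply
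\begin{equation}
\la\psi',[L,f]\psi\ra+\la\psi',f(V'-V)\psi\ra+(E-E')\la\psi',f\psi\ra=0. \label{comm}
\end{equation}
They also imply $(E'-E)\la\psi',\psi\ra=\la\psi',(V'-V)\psi\ra$, so $|E-E'|\le2\lambda z$.

By the restriction on $k$, we have $\sum_xf_x\chi_x^2=0$ and $\sum_xf_x^2\chi_x^2=\|f\|_2^2/N\ge z^2/(2n_0)$. Moreover $V'_x-V_x=\lambda F_xf_x$ with $0\le F_x\le1$, and $F_x\ge c_B>0$ outside at most $N/(8n_0)$ sites. Since $\chi_x^2\le2/N$, it follows that $\sum_xF_xf_x^2\chi_x^2\ge c_Bz^2/(4n_0)$. Finally, $\|\psi\psi'-\chi^2\|_1\le4\sqrt\eta$. The last two terms in Eq.~(\ref{comm}) therefore add up to at least
\[
\lambda z^2\big[c_B/(4n_0)-12\sqrt\eta\,\big]\ge c\lambda z^2
\]
for small $\eta$. By Eq.~(\ref{spacing}) and Schwarz's inequality, the first term has modulus at most $Cz[s(\psi)s(\psi')]^{1/2}\le Czs_*$. Hence $\|f\|_2\le z\sqrt N\le CN^{-\delta}/\lambda$.

Condition on the component of $\xi$ orthogonal to $\mathcal S$. The remaining component is a standard Gaussian in $2n_0$ dimensions, and $\mathcal E_\chi$ confines it to a set of diameter at most $CN^{-\delta}/\lambda$. Thus $\mathbb P(\mathcal E_\chi)\le N^{-2+o(1)}$. A union bound over $\chi$ gives $\mathcal N_\eta\le Cn_*$ w.h.p. Taking $\delta$ small completes the proof of Theorem~\ref{T2}. $\square$

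\section{Summary and concluding remarks}
\label{summary}

For $\theta>1/2$, the exponent $\gamma$ proposed in Ref.~\onlinecite{Moura} counts the eigenstates that resemble plane waves. Their fraction is $N^{-1/(4-2\mu)+o(1)}$. Whether the band-edge states are also extended, in the sense of the participation number, is decided by rare wells and not by the level spacing. The $q$th moment becomes anomalous at $\theta=1-1/(2q)$. The participation number does so at $\theta=3/4$, and its exponent $4\theta-2$ falls to zero as $\theta\downarrow1/2$.

The critical disorder (\ref{Dc}) vanishes in the thermodynamic limit, but very slowly. For $\mu=5/4$ the formula drops by only $12\%$ between $N=10^3$ and $N=10^5$. This may be why simulations indicate a size-independent threshold.

Several questions remain open. Theorem~\ref{T1} does not cover $\theta\le1/2$, where pairs of wells resonate with each other, and so it does not cover fixed $\Delta$ as $N\to\infty$. The upper bound in Theorem~\ref{T2} concerns plane-wave states and does not exclude extended states of another shape. We have also treated only periodic boundary conditions, and have not evaluated $I$ in closed form.

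\end{document}
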